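\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\F{\EuScript{F}}
\def\L{\EuScript{L}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Id{\operatorname{Id}}
\def\e{\epsilon}

\begin{document}

\title[Fiber bunched cocycles with equal periodic data]
{A short proof of cohomology for fiber bunched cocycles with equal periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadovskaya proved that a fiber bunched $GL(d,\R)$-valued cocycle over a
transitive Anosov diffeomorphism is H\"older cohomologous to every H\"older
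cocycle with the same periodic data. We give a short proof of this theorem
which uses only the closing lemma and the local product structure. The
conjugacy is defined by an explicit formula on a dense orbit, and its H\"older
continuity follows from a linear estimate on periodic orbits. The proof needs no
holonomies, homoclinic points, iterates of the diffeomorphism, or ergodic
theory. It includes a proof of Kalinin's Liv\v{s}ic theorem for matrix cocycles.
We also apply the same estimates to cocycles with conjugate periodic data.
\end{abstract}

\maketitle


\section{Introduction}

A basic question about cocycles over hyperbolic systems is whether their values
at periodic points determine them up to a change of coordinates in the fibers.
In this paper we give a new proof that they do so for fiber bunched matrix
cocycles.

\begin{definition}
Let $f$ be a diffeomorphism of a compact manifold $\M$ and let $V$ be a finite
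dimensional normed space. A map $x\mapsto \A_x$ from $\M$ to $GL(V)$ generates
the {\em cocycle}
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\cdots \A_{fx}\,\A_x,\quad n\in\N .
$$
The cocycle is {\em $\beta$-H\"older}, $0<\beta\le1$, if both $\A_x$ and
$\A_x^{-1}$ are $\beta$-H\"older functions of $x$ in the operator norm.
\end{definition}

\begin{definition}
Cocycles $\A$ and $\B$ are {\em $\beta$-H\"older cohomologous} if there is a map
$C:\M\to GL(V)$, called a {\em conjugacy}, such that $C$ and $C^{-1}$ are
$\beta$-H\"older and
$$
\A_x=C(fx)\,\B_x\,C(x)^{-1}\quad\text{for all }x\in\M.
$$
They have {\em equal periodic data} if $\A^n_p=\B^n_p$ whenever $f^np=p$.
\end{definition}

Liv\v{s}ic \cite{L1,L2} showed that equal periodic data imply cohomology for
abelian groups. For matrix cocycles, the case when one cocycle is the identity
was settled by Kalinin \cite{K}. Pairs of non-commutative cocycles were treated
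by Parry \cite{Pa} for compact groups and by Schmidt \cite{Sch} under a bounded
distortion assumption. The theorem for fiber bunched cocycles is due to
Sadovskaya \cite{S15}, and a version of it was found independently by Backes
\cite{B}. It was extended to diffeomorphism cocycles in \cite{BK} and to Banach
cocycles in \cite{S17}. For recent developments see \cite{KS26}.

The proofs known to us share one scheme. Fiber bunching is transferred from $\A$
to $\B$ using periodic approximation of Lyapunov exponents \cite{K,KS19} and
subadditive ergodic theory. Stable and unstable holonomies of the two cocycles
give conjugacies along the two leaves of a fixed point. These are shown to agree
at the homoclinic points and are then extended to $\M$. If $f$ has no fixed
point, this is done for an iterate, and one returns to $f$ using centralizers
\cite{S15}, linear dependence of conjugacies \cite{B}, or a closing argument for
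heteroclinic points \cite{BK,S17}.

We return instead to the construction of Liv\v{s}ic. For a point $z$ with dense
forward orbit we set
\begin{equation}\label{formula}
C(f^kz)=\A^k_z\,(\B^k_z)^{-1},\qquad k\ge0.
\end{equation}
This is the orbit of $\Id$ under the linear cocycle
$X\mapsto \A_xX\B_x^{-1}$, and the proof consists of two estimates for that
cocycle. The first one, Proposition \ref{growth}, bounds its growth by the growth
at periodic points. The second one, Lemma \ref{key}, concerns the function
\eqref{formula} with a {\em periodic} point in place of $z$. It bounds the
H\"older constant of this function by a fixed multiple of its maximum. On a
sufficiently dense orbit such an inequality bounds the maximum itself, and it
remains to let the periodic point tend to $z$.

Proposition \ref{growth} is known, see \cite[Theorem 1.3]{K} and \cite{GG,KS19},
but we prove it without invariant measures. Our choice of times in that proof is
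a uniform and elementary counterpart of the good times of Karlsson and Margulis
\cite{KM}, which underlie the arguments in \cite{GG,KS19}. In Lemma \ref{key} we
cut a periodic orbit where the stable and unstable errors balance, as is done for
homoclinic orbits in \cite{S15,B,S17}. Transfer functions defined on a
well distributed periodic orbit appear, in the abelian case, in \cite{GL}.

Section \ref{results} contains the statements, Section \ref{settings} lists other
settings to which the argument applies, and Section \ref{proofs} contains the
proofs.


\section{Statement of results}\label{results}

\noindent{\bf Anosov diffeomorphisms.}
Let $\M$ be a compact connected Riemannian manifold. A diffeomorphism $f$ of $\M$
is {\em Anosov} if, for a suitable metric, there are a continuous invariant
splitting $T\M=E^s\oplus E^u$ and continuous functions $\nu,\hat\nu$ with
\begin{equation}\label{Anosov}
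\|Df_x v^s\|<\nu(x)<1<\hat\nu(x)<\|Df_x v^u\|
\end{equation}
for all unit vectors $v^s\in E^s(x)$ and $v^u\in E^u(x)$. We write $W^s$, $W^u$
for the stable and unstable leaves, and
$$
\nu^n_x=\nu(x)\cdots\nu(f^{n-1}x),\qquad
\hat\nu^n_x=\hat\nu(x)\cdots\hat\nu(f^{n-1}x).
$$
If $f$ is transitive, then some point has dense forward orbit, and every tail of
this orbit is dense as well.

\vskip.2cm
\noindent{\bf Standing assumptions.}
{\it Throughout, $f$ is a transitive Anosov diffeomorphism of $\M$, and $\A$ and
$\B$ are $\beta$-H\"older cocycles over $f$ with values in $GL(d,\R)$.}

\begin{definition}
The cocycle $\A$ is {\em fiber bunched} if there are $K>0$ and $0<\theta<1$ such
that the distortion $Q_\A(x,n)=\|\A^n_x\|\cdot\|(\A^n_x)^{-1}\|$ satisfies
\begin{equation}\label{bunched}
Q_\A(x,n)\,(\nu^n_x)^\beta\le K\theta^n
\quad\text{and}\quad
Q_\A(x,n)\,(\hat\nu^n_x)^{-\beta}\le K\theta^n
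\end{equation}
for all $x\in\M$ and $n\in\N$.
\end{definition}

This is the pointwise condition of \cite{S15}, with the second inequality written
at the other end of the orbit segment. Since the inequalities \eqref{Anosov} are
strict, we can decrease $\nu$ and increase $\hat\nu$ slightly to make them
smooth. This preserves \eqref{bunched}, so we assume that $\nu$ and $\hat\nu$ are
smooth.

The main result is \cite[Theorem 2.2]{S15}, together with a formula for the
conjugacy.

\begin{theorem}\label{main}
Let $\A$ be fiber bunched, and let $\A$ and $\B$ have equal periodic data. Then
they are $\beta$-H\"older cohomologous. More precisely, for any $z$ with dense
forward orbit, \eqref{formula} extends to a $\beta$-H\"older conjugacy $C$. If
$\A$ and $\B$ take values in a closed subgroup $G$ of $GL(d,\R)$, then so
does $C$.
\end{theorem}

Taking $\A=\Id$ gives Kalinin's theorem for transitive Anosov diffeomorphisms. We
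deduce Theorem \ref{main} from two propositions, each about a single cocycle.

\begin{proposition}\label{growth}
Let $\F$ be a $\beta$-H\"older $GL(V)$-valued cocycle, and let $K,\theta>0$ be
such that $\|\F^n_p\|\le K\theta^n$ whenever $f^np=p$. Then for each
$\theta'>\theta$ there is $K'$ such that $\|\F^n_x\|\le K'(\theta')^n$ for all
$x\in\M$ and $n\ge0$.
\end{proposition}

\begin{proposition}\label{section}
Let $\L$ be a $\beta$-H\"older $GL(V)$-valued cocycle such that, for some $K>0$
and $0<\theta<1$,
\begin{equation}\label{one-sided}
\|(\L^n_x)^{-1}\|\,(\nu^n_x)^\beta\le K\theta^n
\quad\text{and}\quad
\|\L^n_x\|\,(\hat\nu^n_x)^{-\beta}\le K\theta^n
\end{equation}
for all $x\in\M$ and $n\ge0$. Let $v\in V$ satisfy $\L^n_pv=v$ whenever $f^np=p$.
Then for any $z$ with dense forward orbit, the map $f^kz\mapsto\L^k_zv$, $k\ge0$,
extends to a $\beta$-H\"older function $u:\M\to V$ with $u(fx)=\L_xu(x)$.
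\end{proposition}

The same estimates also give the result on conjugate periodic data,
\cite[Theorem 2.4]{S15}. We prove it at the end of the paper, and it is not used
for Theorem \ref{main}.

\begin{theorem}\label{conjugate}
Let $\A$ be fiber bunched and let $p$ be a fixed point of $f$. Suppose that for
each periodic point $q=f^nq$ there is $C(q)\in GL(d,\R)$ such that
$\A^n_q=C(q)\,\B^n_q\,C(q)^{-1}$ and
$$
\|C(q)-C(p)\|+\|C(q)^{-1}-C(p)^{-1}\|\le c\,\dist(q,p)^\beta,
$$
where $c$ is a constant. Then there is a unique $\beta$-H\"older conjugacy
between $\A$ and $\B$ whose value at $p$ is $C(p)$. It takes values in any closed
subgroup that contains $C(p)$ and the values of $\A$ and $\B$.
\end{theorem}


\section{Other settings}\label{settings}

\noindent{\bf Other systems in the base.}
The proof of Theorem \ref{main} uses the base only through Lemma \ref{closing}
and the existence of a dense forward orbit. So it applies as written to mixing
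locally maximal hyperbolic sets and to mixing shifts of finite type.

\vskip.2cm
\noindent{\bf Other fibers.}
Finite dimensionality is never used, so the proof also covers the Banach cocycles
of \cite{S17}. For cocycles on a $\beta$-H\"older vector bundle $\E$, the cocycle
$\L$ acts on $\operatorname{End}\E$ and $v$ is the identity section. To compare
different fibers, we embed $\operatorname{End}\E$ in a trivial bundle as a
$\beta$-H\"older sub-bundle, and extend the maps and their inverses by zero on
the orthogonal complement. The telescoping identities below remain valid. The
only change is that $v(p)$ and $v(q_b)$ in the proof of Lemma \ref{key} now
differ by $O(\dist(p,q_b)^\beta)$. This adds one term to each of the sums
\eqref{back} and \eqref{forth}, which is estimated like the other terms.


\section{Proofs}\label{proofs}

\subsection{Closing orbits}
We use two standard facts \cite[Section 6.4]{KH}, valid for some constant $c_0$
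and all sufficiently small $\delta$.

\vskip.1cm
{\em Anosov Closing Lemma} \cite[Theorem 6.4.15]{KH}. If $x_m=x_0$ and
$\dist(fx_k,x_{k+1})\le\delta$ for $0\le k<m$, then there is $q=f^mq$ with
$\dist(f^kq,x_k)\le c_0\delta$ for $0\le k\le m$.

\vskip.1cm
{\em Local product structure.} If $\dist(x,y)\le\delta$, then $W^s_{loc}(x)$ and
$W^u_{loc}(y)$ meet at a single point $[x,y]$. Its distances to $x$ and $y$ along
these leaves are at most $c_0\dist(x,y)$, and $f[x,y]=[fx,fy]$.

\vskip.1cm
We need them in the following familiar form.

\begin{lemma}\label{closing}
There are $c,\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$.
\begin{itemize}
\item[(a)] If $\dist(x,f^nx)\le\delta$, then there is $q=f^nq$ such that
\begin{equation}\label{shadow}
\dist(f^kq,f^kx)\le c\,\delta\,\big(\nu^k_q+(\hat\nu^{\,n-k}_{f^kq})^{-1}\big)
\quad\text{for }0\le k\le n.
\end{equation}
\item[(b)] There is $T=T(\delta)$ such that for every $x\in\M$ and $n\in\N$ some
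point $q=f^mq$ with $n\le m\le n+T$ satisfies \eqref{shadow}.
\end{itemize}
In particular, periodic points are dense.
\end{lemma}

\begin{proof}
For (a) we close the sequence $x,\dots,f^{n-1}x,x$. For (b) we take $z$ with
dense forward orbit and $T$ such that $z,\dots,f^Tz$ consists of two consecutive
$\delta$-dense segments. Then there are $0\le i<j\le T$ with $f^iz$ and $f^jz$
within $\delta$ of $f^nx$ and $x$ respectively, and we close the sequence
$x,\dots,f^{n-1}x,f^iz,\dots,f^{j-1}z,x$. In both cases
$\dist(f^kq,f^kx)\le(c_0+1)\delta$ for $0\le k\le n$.

The points $w_k=[f^kq,f^kx]$ form an orbit segment. For small $\delta_0$, the
bounds \eqref{Anosov} hold throughout the relevant neighborhood of $f^kq$ with
the constants $\nu(f^kq)$ and $\hat\nu(f^kq)$. Iterating forward from time $0$
gives $\dist(f^kq,w_k)\le c\,\delta\,\nu^k_q$, and iterating backward from time
$n$ gives $\dist(w_k,f^kx)\le c\,\delta\,(\hat\nu^{\,n-k}_{f^kq})^{-1}$.
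\end{proof}

We fix $\lambda<1$ such that $\nu\le\lambda$ and $1/\hat\nu\le\lambda$ on $\M$.


\subsection{Proof of Proposition \ref{growth}}
The sequence $a_n=\max_x\|\F^n_x\|$ is submultiplicative, so $a_n^{1/n}$
converges to its infimum $\rho$, which is positive since $\F_x^{-1}$ is bounded.
We have to show that $\rho\le\theta$. Dividing $\F$ and $\theta$ by $\rho$, we
may assume that $\rho=1$, and so $a_n\ge1$ for all $n$.

Fix $\sigma>1$ with $\sigma^2\lambda^\beta<1$, and $c_1$ with
$a_j\le c_1\sigma^j$ for all $j$. Since $\sigma^na_n\to\infty$, there are
arbitrarily large $n$ such that $\sigma^ja_j\le\sigma^na_n$ for all $j\le n$. For
such $n$ and $0\le k<n$ we have
\begin{equation}\label{record}
a_k\,a_{n-1-k}=a_i\,a_{n-1-i}\le c_1\sigma^{2i+1}a_n,
\quad\text{where }i=\min\{k,n-1-k\}.
\end{equation}
Choose $x$ with $\|\F^n_x\|=a_n$, and take $q=f^mq$ from Lemma \ref{closing}(b).
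Then $\dist(f^kq,f^kx)\le2c\,\delta\lambda^i$. The identity
$$
\F^n_q-\F^n_x=\sum_{k=0}^{n-1}
\F^{\,n-1-k}_{f^{k+1}q}\,\big(\F_{f^kq}-\F_{f^kx}\big)\,\F^k_x
$$
and \eqref{record} give
$$
\|\F^n_q-\F^n_x\|\le c_2\,\delta^\beta a_n\sum_{i\ge0}(\sigma^2\lambda^\beta)^i,
$$
where $c_2$ does not depend on $n$ or $\delta$. We fix $\delta$, independent of
$n$, so that the right side is at most $a_n/2$. Then
$$
\tfrac12\le\|\F^n_q\|\le\|(\F^{\,m-n}_{f^nq})^{-1}\|\cdot\|\F^m_q\|
\le c_3K\theta^m,
$$
where $c_3$ does not depend on $n$ because $m-n\le T(\delta)$. Since $m\ge n$ can
be arbitrarily large, $\theta\ge1$. \qed


\subsection{Proof of Proposition \ref{section}}
If $p$ is a periodic point, then by the assumption on $v$ the formula
$u_p(f^kp)=\L^k_pv$ defines a function on its orbit. This function satisfies
$u_p(fx)=\L_xu_p(x)$. We denote by $S_p$ the maximum of $\|u_p\|$.

\begin{lemma}\label{key}
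There is a constant $c_*$, independent of $p$, such that for all $x,y$ on the
orbit of $p$ with $\dist(x,y)\le\delta_0$,
$$
\|u_p(x)-u_p(y)\|\le c_*\,S_p\,\dist(x,y)^\beta .
$$
\end{lemma}

\begin{proof}
Let $N$ be the period of $p$ and let $\delta=\dist(x,y)>0$. Going around the
orbit many times, we can write $y=f^nx$ with $n$ as large as we wish. Let
$q=f^nq$ be given by Lemma \ref{closing}(a), and denote
$$
x_k=f^kx,\quad q_k=f^kq,\quad s_k=(\nu^k_q)^\beta,\quad
t_k=(\hat\nu^{\,n-k}_{q_k})^{-\beta},\quad r_k=t_k/s_k.
$$
By \eqref{shadow} and \eqref{one-sided}, for $0\le k\le n$,
\begin{equation}\label{three}
\begin{gathered}
\|\L_{q_k}^{\pm1}-\L_{x_k}^{\pm1}\|\le c_1\delta^\beta(s_k+t_k),\\
\|(\L^k_q)^{-1}\|\le K\theta^k/s_k,\qquad
\|\L^{n-k}_{q_k}\|\le K\theta^{n-k}/t_k,
\end{gathered}
\end{equation}
where $c_1$ depends only on $f$ and $\L$.

We cut the orbit at a visit to $p$ near the time when $s_k$ and $t_k$ cross. We
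have $r_0\le\lambda^{\beta n}$, $r_n\ge\lambda^{-\beta n}$, and
$1<r_{k+1}/r_k\le\Lambda:=\max(\hat\nu/\nu)^\beta$. So if $m$ is the first index
with $r_m\ge1$, then both $m$ and $n-m$ tend to infinity with $n$. We take $n$ so
large that $n-m\ge N$ and $\Lambda^N\theta^m\le1$, and choose $b$ such that
$$
m\le b<m+N\quad\text{and}\quad x_b=p.
$$
Since $u_p(x_b)=v$, telescoping gives
\begin{align}
(\L^b_q)^{-1}v-u_p(x)&=\sum_{k=0}^{b-1}(\L^k_q)^{-1}
\big(\L_{q_k}^{-1}-\L_{x_k}^{-1}\big)\,u_p(x_{k+1}),\label{back}\\
\L^{n-b}_{q_b}v-u_p(y)&=\sum_{k=b}^{n-1}\L^{n-k-1}_{q_{k+1}}
\big(\L_{q_k}-\L_{x_k}\big)\,u_p(x_k).\label{forth}
\end{align}
The point $q_b$ is periodic, so $v=\L^n_{q_b}v=\L^b_q\,\L^{n-b}_{q_b}v$. This
means that $(\L^b_q)^{-1}v=\L^{n-b}_{q_b}v$, and thus $u_p(y)-u_p(x)$ is the
difference of the two sums. By \eqref{three},
$$
\|u_p(x)-u_p(y)\|\le c_1KS_p\,\delta^\beta
\left(\,\sum_{k=0}^{b-1}\theta^k(1+r_k)
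+\sum_{k=b}^{n-1}\theta^{n-k-1}\,\frac{s_k+t_k}{t_{k+1}}\right).
$$
In the first sum, $r_k<1$ for $k<m$ and $r_k\le\Lambda^N$ for $m\le k<b$. Hence
it is at most $(2+\Lambda^N\theta^m)/(1-\theta)\le3/(1-\theta)$. In the second
sum, $s_k\le t_k\le t_{k+1}$, so it is at most $2/(1-\theta)$. We can take
$c_*=5c_1K/(1-\theta)$.
\end{proof}

Now fix $\e\le\delta_0$ with $c_*\e^\beta\le1/2$, and $T$ such that
$z,\dots,f^Tz$ is $\e/2$-dense in $\M$. Let $R$ be the maximum of $\|\L^k_xv\|$
over $x\in\M$ and $0\le k\le T$. If a periodic point $p$ is close enough to $z$,
then $p,\dots,f^Tp$ is $\e$-dense. At these points $\|u_p\|\le R$, so Lemma
\ref{key} yields
$$
S_p\le R+S_p/2,\quad\text{that is,}\quad S_p\le2R.
$$
Using the lemma again for distances up to $\delta_0$, and this bound for larger
distances, we obtain a constant $c'$ such that
$$
\|\L^i_pv-\L^j_pv\|\le c'\dist(f^ip,f^jp)^\beta\quad\text{for all }i,j\ge0
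$$
and all periodic $p$ close to $z$. Fixing $i,j$ and letting $p\to z$, we get the
same inequality for $z$. So $f^kz\mapsto\L^k_zv$ is $\beta$-H\"older on a dense
set and extends to $\M$. The equation $u(fx)=\L_xu(x)$ holds on this set, and by
continuity everywhere. \qed


\subsection{Proof of Theorem \ref{main}}\label{main proof}
Let $V$ be the space of $d\times d$ matrices with the operator norm, and let
$$
\L_xX=\A_x\,X\,\B_x^{-1},\quad\text{so that}\quad
\L^n_xX=\A^n_x\,X\,(\B^n_x)^{-1}.
$$
This cocycle is $\beta$-H\"older. If $f^np=p$, then $\B^n_p=\A^n_p$, and hence
$$
\L^n_p\Id=\Id\quad\text{and}\quad\|(\L^n_p)^{\pm1}\|\le Q_\A(p,n).
$$
Therefore, by \eqref{bunched}, Proposition \ref{growth} applies to the cocycles
generated by $\hat\nu(x)^{-\beta}\L_x$ on $V$ and by $\nu(x)^\beta(\L_x^{-1})^*$
on the dual space $V^*$. The norms of their iterates are the left sides of
\eqref{one-sided}, so \eqref{one-sided} holds with some new $K$ and $\theta<1$.
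Proposition \ref{section} with $v=\Id$ shows that \eqref{formula} extends to a
$\beta$-H\"older function $C:\M\to V$ with $C(fx)=\A_x\,C(x)\,\B_x^{-1}$.

We have used \eqref{bunched} only over full periods of periodic points, where
$Q_\A=Q_\B$. So we can interchange $\A$ and $\B$, and obtain a $\beta$-H\"older
function $C'$ with $C'(f^kz)=\B^k_z(\A^k_z)^{-1}$. Then $CC'=\Id$ on a dense set,
and hence on $\M$. Thus $C$ is a $\beta$-H\"older conjugacy. If $\A$ and $\B$
take values in a closed subgroup $G$, then $C(x)\in G$ on the orbit of $z$, and
by continuity for all $x$. \qed


\subsection{Proof of Theorem \ref{conjugate}}
Here the hypothesis singles out the point $p$, so we follow the outline of
\cite{S15} and work on the set $\Gamma=W^s(p)\cap W^u(p)$, which is dense in
$\M$. Let $\L$ be as in Section \ref{main proof} and let $v=C(p)$. The matrices
$C(q)^{\pm1}$ are bounded, so $\|(\L^n_q)^{\pm1}\|\le c_1Q_\A(q,n)$ whenever
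$f^nq=q$, and \eqref{one-sided} follows as before. Also, $\L^n_qC(q)=C(q)$. As in
\eqref{back}, if $u_{k+1}=\L_{f^kx}u_k$ for all $k$, then for any $y$,
\begin{equation}\label{tele}
(\L^n_y)^{-1}u_n-u_0=\sum_{k=0}^{n-1}(\L^k_y)^{-1}
\big(\L_{f^ky}^{-1}-\L_{f^kx}^{-1}\big)\,u_{k+1}.
\end{equation}
For $y\in W^s_{loc}(x)$, the $k$-th term has norm at most
$c_2\theta^k\dist(x,y)^\beta\|u_{k+1}\|$.

\vskip.2cm
\noindent{\bf The two leaves.}
Taking $x=p$ and $u_k=v$, we see that $u^s(y)=\lim\,(\L^n_y)^{-1}v$ exists on
$W^s_{loc}(p)$ and that $u^s(y)=v+O(\dist(y,p)^\beta)$. Hence the limit exists on
all of $W^s(p)$, and $u^s(fy)=\L_yu^s(y)$. Now let $x\in W^s(p)$,
$y\in W^s_{loc}(x)$, and $u_k=u^s(f^kx)$. Then $u_n-v=O((\nu^n_y)^\beta)$, so
$(\L^n_y)^{-1}u_n\to u^s(y)$ by \eqref{one-sided}, and \eqref{tele} gives
\begin{equation}\label{leaf}
\|u^s(x)-u^s(y)\|\le c_3\dist(x,y)^\beta\,\sup_{k\ge0}\|u^s(f^kx)\|.
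\end{equation}
Reversing time, we get the same statements for $u^u(y)=\lim\L^n_{f^{-n}y}v$ on
$W^u(p)$.

\vskip.2cm
\noindent{\bf Agreement on $\Gamma$.}
Fix $x\in\Gamma$. The implied constants in this step may depend on $x$. Let
$a,b\to\infty$ so that $\hat\nu(p)^{-a}$ is comparable to $\delta=\nu(p)^b$. Then
$f^{-a}x$ and $f^bx$ are within $O(\delta)$ of $p$. The Closing Lemma gives
$q=f^{a+b}q$ with $\dist(f^kq,f^kx)=O(\delta)$ for $-a\le k\le b$. Since $\nu$ is
smooth and $b\delta\to0$, the products $\nu^k_q$, $\nu^k_x$ and $\nu(p)^k$ are
comparable for $0\le k\le b$. For these $k$,
$$
\|(\L^k_q)^{-1}\|\,\delta^\beta=O\big(\theta^k\nu(p)^{\beta(b-k)}\big)=O(\tau^b),
\quad\text{where }\tau=\max\{\theta,\nu(p)^\beta\}<1.
$$
Put $w=C(f^bq)$, so that $w=u^s(f^bx)+O(\delta^\beta)$. Using \eqref{tele} with
$y=q$, $n=b$ and $u_k=u^s(f^kx)$, we obtain
$(\L^b_q)^{-1}w=u^s(x)+O(b\tau^b)\to u^s(x)$. Reversing time,
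$\L^a_{f^{-a}q}w\to u^u(x)$. But $(\L^b_q)^{-1}w=\L^a_{f^{-a}q}w$, because $w$ is
fixed by the return map at $f^bq=f^{-a}q$. Thus $u^s(x)=u^u(x)$, and we denote
this value by $u(x)$.

\vskip.2cm
\noindent{\bf Extension to $\M$.}
For $x\in\Gamma$, the number $S(x)=\sup_{k\in\mathbb Z}\|u(f^kx)\|$ is finite. If
$x,y\in\Gamma$ are close, then $[x,y]\in\Gamma$, so \eqref{leaf} and its unstable
version give
$$
\|u(x)-u(y)\|\le c_4\,(S(x)+S(y))\dist(x,y)^\beta .
$$
Take a small $\e$ with $c_4\e^\beta\le1/2$, and let $R$ be the maximum of $S$ on
a finite $\e$-dense subset of $\Gamma$. Comparing each $f^kx$ with a point of
this subset, we get $S(x)\le R+(S(x)+R)/2$, that is, $S(x)\le3R$. So $u$ is
$\beta$-H\"older on $\Gamma$. It extends to $\M$, with $u(fx)=\L_xu(x)$ and
$u(p)=C(p)$.

On $\Gamma$ we have $u(x)=\lim\,(\A^n_x)^{-1}C(p)\,\B^n_x$. Interchanging $\A$
and $\B$ and replacing $C(q)$ by $C(q)^{-1}$ gives a $\beta$-H\"older inverse of
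$u$, as in Section \ref{main proof}. The formula for $u$ then implies the
statement about subgroups. Finally, if $\tilde u$ is any $\beta$-H\"older
conjugacy with $\tilde u(p)=v$, then for $x\in\Gamma$ we have
$\tilde u(x)=(\L^n_x)^{-1}\tilde u(f^nx)\to u(x)$ by \eqref{one-sided}. Hence
$\tilde u=u$. \qed


\end{document}
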